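\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bbb}{\mathbf{b}}
\newcommand{\bbp}{\mathbf{p}}
\newcommand{\bbq}{\mathbf{q}}
\newcommand{\bbx}{\mathbf{x}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ee}{\mathrm{e}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Proportional Response Dynamics Beyond Gross Substitutes:\\ Sharp Thresholds for Separable Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
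Cheung, Cole and Tao proved that proportional response converges in markets with gross substitutes, and asked how far it extends to non-homogeneous utilities. We answer this question for additively separable utilities, in terms of relative risk aversion; gross substitutability corresponds to risk aversion at most $1$. In Fisher markets, damped proportional response converges whenever each buyer has either a gross substitutes utility with normal goods or a separable utility with risk aversion bounded by a constant below $4$. The average price converges at rate $\calO(1/T)$. For separable utilities whose risk aversion is also bounded away from $0$, the bids converge linearly, at a rate independent of the size of the market. In connected Arrow-Debreu markets, a lazy version converges up to risk aversion $2$, which includes complementary CES utilities with $-1\le\rho<0$. Both thresholds are sharp, and not only for proportional response: above them there are markets of identical agents whose unique equilibrium is unstable under every smooth, memoryless bidding rule that responds to first-order errors.
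\end{abstract}

\section{Introduction}

At a competitive equilibrium, the bundles that the agents choose at the posted prices add up to the supply. The notion is due to Walras~\cite{Walras}, and its existence has been understood since the 1950s~\cite{AD54}. Whether agents acting on their own information can find it is another matter. Computing an equilibrium is PPAD-hard in general~\cite{CT09,CPY17}, so the answer has to depend on the utilities. The task is to say for which utilities a simple decentralized process succeeds.

Proportional response (PR) is one of the simplest such processes. Buyers place money bids on goods, each good is divided in proportion to the bids on it, and each buyer then moves her money toward the goods that served her well. PR was analyzed first for linear and constant elasticity of substitution (CES) utilities~\cite{WZ07,Zhang11,BDX11,CCT18}, all of which are homogeneous. Cheung, Cole and Tao~\cite{CCT25} went beyond homogeneity. They let a buyer bid on good $j$ in proportion to $x_j\nabla_ju(\bbx)$, and proved convergence for gross substitutes (GS) utilities with normal goods, in Fisher markets and, with a lazy rule, in exchange markets. Tao and Zheng~\cite{TZ25} treated a dual class, total complements, in Fisher markets, using best-response bids.

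The authors of~\cite{CCT25} ask to what extent PR applies to non-homogeneous utilities, and their motivating example is the separable family $u(\bbx)=\sum_ju_j(x_j)$. They name the boundary of the markets in which PR and t\^atonnement work as the ultimate goal, and they also ask for linear convergence outside the CES family. The natural parameter of a separable utility is its relative risk aversion $-xu_j''(x)/u_j'(x)$. Values at most $1$ give gross substitutes, and larger values introduce complementarity. One buyer may exhibit both, as with $u(\bbx)=x_1+\log x_2-1/x_3$. The results above do not cover such a buyer.

\paragraph{Our contributions.} We locate the boundary for separable utilities in both market models. A buyer with budget $e$, who bid $\bbb$ and received $\bbx$ at prices $\bbp$, next bids
\begin{equation}\label{eq:intro}
b_j^{+}=e\,\frac{b_j\,\big(\nabla_ju(\bbx)/p_j\big)^{\eta}}{\sum_{j'}b_{j'}\,\big(\nabla_{j'}u(\bbx)/p_{j'}\big)^{\eta}},\qquad 0<\eta\le1 .
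\end{equation}
We make three remarks on this rule.
\begin{enumerate}
\item For $\eta=1$ it is the rule of~\cite{CCT25}. For $\eta<1$ it is a normalized geometric mean of that rule and the old bids, a form of damping used for CES utilities in~\cite{CCT18}.
\item Some damping is necessary. The undamped rule already cycles for CES utilities with $\rho=-1$~\cite{CCT18}, whose risk aversion is $1-\rho=2$.
\item No coordination is needed. A buyer whose risk aversion is at most $R<4$ may use any $\eta\le 1$ with $(1+\eta)^2R<4$, whatever the other buyers' utilities and parameters are.
\end{enumerate}

We show that \eqref{eq:intro} converges in every Fisher market made up of GS buyers and separable buyers with risk aversion below $4$, in any mixture (Theorems~\ref{thm:prices} and~\ref{thm:bids}). The Fisher market theorems of~\cite{CCT25} are the case of GS buyers with $\eta=1$. For separable buyers whose risk aversion is also bounded away from $0$, the convergence is linear (Theorem~\ref{thm:linear}), which answers the question on linear rates for this family.

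In exchange markets we show that a lazy form of \eqref{eq:intro} converges up to risk aversion $2$ (Theorem~\ref{thm:exchange}). To our knowledge this is the first convergence theorem for PR in exchange markets with complementary goods. It reaches CES utilities with $\rho=-1$, the last value before equilibrium computation becomes PPAD-hard~\cite{CPY17}.

Finally, neither threshold can be raised, by \eqref{eq:intro} or by another rule of its kind (Theorem~\ref{thm:unstable}). For every $R>4$ in Fisher markets, and every $R>2$ in exchange markets, we give a market with a unique equilibrium that is unstable under every smooth, memoryless, responsive bidding rule shared by the agents. In these markets PR fails to reach the equilibrium from almost every starting point.

\vspace{0.1in}
As in earlier work, we follow the KL divergence from the equilibrium bids. The proof in~\cite{CCT25} rests on an inequality for GS demands that fails once goods are complements. We show instead that each buyer's divergence, divided by her $\eta$, falls by at least $(\bbp-\bbp^*)^\top(\bbx_i-\bbx_i^*)$ plus a nonnegative term (Lemma~\ref{lem:main}). This inner product can have either sign, but it sums to zero over the buyers because every good is always fully allocated. For separable utilities the claim reduces to an inequality in two real variables, and the constant $4$ comes from the discriminant of a quadratic form. In exchange markets we use the same cancellation with square roots of prices, and measure the distance between budgets by the Hellinger distance.

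\paragraph{Further Related Work.} Both constants have a history in the static theory. Milleron~\cite{Mil74} and Mitjushin and Polterovich~\cite{MP78} showed that risk aversion below $4$ implies the law of demand at fixed income; see also~\cite{MC91,Quah04}. This gives uniqueness of equilibrium and stability of continuous-time t\^atonnement in Fisher markets, and it underlies the ellipsoid algorithm of~\cite{CPV05}. It says nothing directly about PR, in which buyers do not receive their demands until the limit. For CES exchange markets, Codenotti et al.~\cite{CMPV05} gave a convex program for $-1\le\rho<0$. Toda and Walsh~\cite{TW24} survey what is known about uniqueness near risk aversion $2$. Cao and Wang~\cite{CW26} prove convergence of a multiplicative t\^atonnement for complementary CES utilities under bounds on the heterogeneity of tastes and endowments.

Lazy PR is due to Br\^anzei, Devanur and Rabani~\cite{BDR21}, who analyzed it for linear utilities; the use of the KL divergence of bids goes back to Zhang~\cite{Zhang11}. Other extensions of PR treat asynchronous updates with linear utilities~\cite{KLN23} and production with GS utilities~\cite{Joint26}. Our unstable markets are cyclic, like those of Scarf~\cite{Scarf60}, and use quasi-linear utilities like the two-agent examples of~\cite{TW17}. Ruling out a whole class of rules through their linearization follows Hart and Mas-Colell~\cite{HMC03}.

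\paragraph{Roadmap} Section~\ref{sec:setting} describes Fisher markets and the utilities we allow. Section~\ref{sec:fisher} proves the convergence results for Fisher markets, and Section~\ref{sec:exchange} the one for exchange markets. Section~\ref{sec:unstable} shows that the thresholds are sharp.

\paragraph{Notations} Vectors are bold. For nonnegative vectors with equal sums, $\KL(\mathbf y\|\mathbf z)=\sum_jy_j\log(y_j/z_j)$. When one round is under discussion we drop its index and mark the next round by $^+$. We write $d(t)=\ee^t-1-t$. This function is convex, is positive except at $0$, and satisfies
\begin{equation}\label{eq:d}
d(v+\xi)=d(v)+d(\xi)+(\ee^v-1)(\ee^\xi-1).
\end{equation}

\section{Setting of Fisher markets}\label{sec:setting}

There are $n$ buyers and $m$ goods, with one unit of each good. Buyer $i$ has a budget $e_i>0$, a utility $u_i$, and a nonempty set $J_i$ of goods that she wants. Every good is wanted by some buyer.

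\begin{definition}[Substitutes buyer]
Buyer $i$ is a \emph{substitutes buyer} if she satisfies the assumptions of~\cite{CCT25}. That is, she wants all goods; $u_i$ is continuous, strictly concave and strictly increasing on $\RR^m_{\ge0}$ and differentiable in its interior; and her demand $\bbx^{\mathcal D}_i(\bbp,e)$ for a good does not fall when the prices of other goods rise (GS) or when $e$ rises (normal goods).
\end{definition}

For such a buyer and $\bbx_i>0$, let $\bbq_i=e_i\nabla u_i(\bbx_i)/\bbx_i^\top\nabla u_i(\bbx_i)$. This is the \emph{corresponding price} of~\cite{CCT25}. By the KKT conditions, $\bbx_i=\bbx_i^{\mathcal D}(\bbq_i,e_i)$.

\begin{definition}[Separable buyer]
Buyer $i$ is \emph{separable with risk aversion in $[r,R]$}, where $0\le r\le R$, if $u_i(\bbx_i)=\sum_{j\in J_i}u_{ij}(x_{ij})$, each $u_{ij}$ has a positive derivative on $(0,\infty)$, and for all $x,y>0$,
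\begin{equation}\label{eq:rra}
u_{ij}'(x)/u_{ij}'(y)=(x/y)^{-\gamma}\quad\text{for some }\gamma\in[r,R].
\end{equation}
We define $u_{ij}(0)\ge-\infty$ and $u'_{ij}(0)\le\infty$ as limits.
\end{definition}

For twice differentiable $u_{ij}$, condition \eqref{eq:rra} says that $r\le-xu_{ij}''(x)/u_{ij}'(x)\le R$. Linear utilities have $R=0$. A CES utility with exponent $\rho$ is an increasing transformation of a separable utility with $r=R=1-\rho$, and such transformations do not affect \eqref{eq:intro}.

\paragraph{Fisher market equilibrium} A pair $(\bbx^*,\bbp^*)$ with $\bbp^*>0$ is an \emph{equilibrium} if $\sum_ix^*_{ij}=1$ for every $j$, and each $\bbx_i^*$ maximizes $u_i$ subject to $(\bbp^*)^\top\bbx_i\le e_i$. One exists by the Arrow-Debreu theorem~\cite{AD54}, applied to the utilities $\exp u_i$. Its bids are $b^*_{ij}=p_j^*x_{ij}^*$. A separable buyer's bundle is optimal if and only if she spends her whole budget on $J_i$ and there is a $\lambda_i>0$ such that
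\begin{equation}\label{eq:kkt}
u'_{ij}(x^*_{ij})\le\lambda_ip^*_j\quad\text{for all }j\in J_i,\text{ with equality when }x^*_{ij}>0 .
\end{equation}

\section{Proportional Response Dynamics in Fisher markets}\label{sec:fisher}

Buyer $i$ starts with bids $b^0_{ij}$ that are positive on $J_i$, are zero elsewhere, and sum to $e_i$. Round $t$ has two steps.
\begin{enumerate}
\item Goods Allocation: the price of good $j$ is $p_j^t=\sum_ib^t_{ij}$, and buyer $i$ receives $x^t_{ij}=b^t_{ij}/p^t_j$.
\item Spending Update: buyer $i$ computes $\bbb_i^{t+1}$ on $J_i$ by \eqref{eq:intro}, with her own parameter $\eta_i$.
\end{enumerate}
Bids on wanted goods stay positive. Throughout this section we assume the following.

\begin{assumption}\label{as:step}
For each buyer, $0<\eta_i\le1$ and one of the following holds.
\begin{itemize}
\item She is a substitutes buyer, or is separable with risk aversion in $[0,1]$. We set $c_i=1$.
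\item She is separable with risk aversion in $[0,R_i]$, and $c_i=1-(1+\eta_i)^2R_i/4$ is positive.
\end{itemize}
\end{assumption}

Let $c=\min_ic_i$ and $\eta_{\min}=\min_i\eta_i$. Every $R_i<4$ is admissible: the choice $\eta_i=(4-R_i)/16$ gives $c_i\ge(4-R_i)/8$.

\subsection{Convergence Results}

Fix any equilibrium and define
\[
\Phi^t=\sum_i\frac1{\eta_i}\KL(\bbb^*_i\|\bbb_i^t).
\]
If each buyer starts by splitting her budget evenly over $J_i$, then $\Phi^0\le\sum_i(e_i/\eta_i)\log m$.

\begin{theorem}\label{thm:prices}
The potential $\Phi^t$ is nonincreasing, $\bbp^t\to\bbp^*$, and for every $T\ge1$,
\[
\KL\Big(\bbp^*\,\Big\|\,\frac1T\sum_{t=0}^{T-1}\bbp^t\Big)\le\frac{\Phi^0}{cT}.
\]
\end{theorem}

\begin{theorem}\label{thm:linear}
If all buyers are separable with risk aversion at least $r$, where $0<r\le1$, then $\Phi^t\le(1-c\,r\,\eta_{\min})^t\,\Phi^0$.
\end{theorem}

\begin{theorem}\label{thm:bids}
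The bids $\bbb^t$ and the allocations $\bbx^t$ converge to those of an equilibrium.
\end{theorem}

We prove the first two theorems in Section~\ref{sec:rates} and the third in Section~\ref{sec:bids}.

\subsection{Proof of Theorems~\ref{thm:prices} and~\ref{thm:linear}}\label{sec:rates}

Consider one round, and let $v_j=\log(p_j/p_j^*)$. For a separable buyer and $j\in J_i$, let $\kappa_{ij}=u'_{ij}(x_{ij})/(\lambda_ip_j^*)$. If $x^*_{ij}>0$, let $\xi_{ij}=\log(x_{ij}/x_{ij}^*)$; by \eqref{eq:rra} and \eqref{eq:kkt}, $\log\kappa_{ij}=-\gamma_{ij}\xi_{ij}$ for some $\gamma_{ij}$ in her range of risk aversion. If $x^*_{ij}=0$, then $\kappa_{ij}\le1$. Her \emph{residual} is
\begin{equation}\label{eq:E-sep}
E_i=c\sum_{j:\,x^*_{ij}>0}b^*_{ij}\min\{\gamma_{ij},1\}\,d(\xi_{ij})+\frac1{\eta_i}\sum_{j\in J_i:\,x^*_{ij}=0}p_j^*x_{ij}\,\ee^{(1-\eta_i)v_j}\big(1-\kappa_{ij}^{\eta_i}\big).
\end{equation}
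The residual of a substitutes buyer is
\begin{equation}\label{eq:E-gs}
E_i=\frac1{8m^2}\max_j\ b^*_{ij}\min\big\{1,(q_{ij}/p_j^*-1)^2\big\}.
\end{equation}
In both cases $E_i\ge0$. The next lemma, proved in Section~\ref{sec:main}, is the core of the analysis.

\begin{lemma}\label{lem:main}
In every round, every buyer $i$ satisfies
\[
\frac1{\eta_i}\Big[\KL(\bbb_i^*\|\bbb_i)-\KL(\bbb_i^*\|\bbb_i^+)\Big]\ \ge\ (\bbp-\bbp^*)^\top(\bbx_i-\bbx_i^*)+c\sum_jb^*_{ij}\,d(v_j)+E_i .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:prices}]
Sum Lemma~\ref{lem:main} over the buyers. The inner products cancel, since $\sum_ix_{ij}=\sum_ix^*_{ij}=1$. Also $\sum_{ij}b^*_{ij}d(v_j)=\sum_jp_j^*d(v_j)=\KL(\bbp^*\|\bbp)$, since $\bbp$ and $\bbp^*$ have equal sums. Hence
\begin{equation}\label{eq:descent}
\Phi^t-\Phi^{t+1}\ge c\,\KL(\bbp^*\|\bbp^t)+\sum_iE_i^t .
\end{equation}
It follows that $\sum_t\KL(\bbp^*\|\bbp^t)\le\Phi^0/c$. This gives $\bbp^t\to\bbp^*$, and convexity of the divergence gives the bound for the average.
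\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Now $u_{ij}'(0)=\infty$, so $x^*_{ij}>0$ for all $j\in J_i$. Since $\min\{\gamma_{ij},1\}\ge r$, inequality \eqref{eq:descent} and identity \eqref{eq:d} give
\[
\Phi-\Phi^+\ge cr\sum_{ij}b^*_{ij}\big[d(v_j)+d(\xi_{ij})\big]=cr\sum_{ij}b^*_{ij}\,d(v_j+\xi_{ij})-cr\sum_i(\bbp-\bbp^*)^\top(\bbx_i-\bbx_i^*).
\]
The last sum is zero. Since $v_j+\xi_{ij}=\log(b_{ij}/b^*_{ij})$, the sum before it equals $\sum_i\KL(\bbb_i^*\|\bbb_i)$, which is at least $\eta_{\min}\Phi$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}\label{sec:main}

We fix a buyer and drop the index $i$. Suppose that $b_j^+$ is proportional to $b_j\ee^{\eta g_j}$ on $J$, and put $Z=\sum_jb_j\ee^{\eta g_j}/e$. Since $\log Z\le Z-1$,
\begin{equation}\label{eq:step}
\KL(\bbb^*\|\bbb)-\KL(\bbb^*\|\bbb^+)=\eta\sum_jb_j^*g_j-e\log Z\ \ge\ \sum_{j\in J}\Big[\eta b_j^*g_j-b_j(\ee^{\eta g_j}-1)\Big].
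\end{equation}
We may shift all the $g_j$ by a constant. For a separable buyer we choose the constant using her equilibrium multiplier $\lambda$, and then bound the sum one good at a time with the following lemma.

\begin{lemma}\label{lem:scalar}
Let $0<\eta\le1$ and $v,\xi\in\RR$, and define
\[
F(\gamma)=\frac1\eta\Big[d(v+\xi)-d\big(v+\xi-\eta(v+\gamma\xi)\big)\Big]-(\ee^v-1)(\ee^\xi-1).
\]
\begin{enumerate}[(i)]
\item If $0\le\gamma\le1$, then $F(\gamma)\ge d(v)+\gamma\,d(\xi)$.
\item If $1<\gamma\le\bar\gamma:=4/(1+\eta)^2$, then $F(\gamma)\ge(1-\gamma/\bar\gamma)\big(d(v)+d(\xi)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=(\ee^v-1)(\ee^\xi-1)$ and
\[
G(s,\theta)=d(v+\xi)-d\big((1-s)v+(1-\theta)\xi\big)-sN .
\]
Then $G$ is concave on $\RR^2$ and $\eta F(\gamma)=G(\eta,\eta\gamma)$. By \eqref{eq:d},
\[
G(0,0)=0,\qquad G(1,0)=d(v),\qquad G(1,1)=d(v)+d(\xi),\qquad G(0,1)=d(\xi)+N .
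\]
For $\gamma\le1$, the point $(\eta,\eta\gamma)$ is the average of the first three corners with weights $1-\eta$, $\eta(1-\gamma)$ and $\eta\gamma$. This proves (i).

For (ii), note that $F$ is concave and $F(1)\ge d(v)+d(\xi)$. It therefore suffices to show that $F(\bar\gamma)\ge0$, because $(\bar\gamma-\gamma)/(\bar\gamma-1)\ge1-\gamma/\bar\gamma$. So let $\gamma=\bar\gamma>1$. Then $\eta<1$, and $\theta=\eta\gamma=4\eta/(1+\eta)^2<1$.

If $N\ge0$, then $G$ is nonnegative at all four corners of the unit square, and so $G(\eta,\theta)\ge0$. Assume that $N<0$, that is, $v\xi<0$. Put
\[
g=-(v+\gamma\xi),\qquad \xi'=\xi+\eta g=(1-\theta)\xi-\eta v,\qquad w=v+\xi' .
\]
By convexity, $d(v+\xi)-d(w)\ge-\eta g\,d'(w)$, so $F(\gamma)\ge|N|-g(\ee^w-1)$. We are done if $gw\le0$. Assume that $gw>0$. We show in three steps that $g(\ee^w-1)\le|N|$.

First, $\xi'$ has the sign of $\xi$, and $|\xi'|<|\xi|$. The sign is clear from $\xi'=(1-\theta)\xi-\eta v$. For the size, it suffices that $g$ and $\xi$ have opposite signs. If both were positive, then $v<-\gamma\xi$, and hence
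\[
w=(1-\eta)v+(1-\theta)\xi<(1-\gamma)\xi<0,
\]
contrary to $gw>0$. The case in which both are negative is symmetric.

Second, $gw\le|v\xi'|$. Indeed, $(1-\theta)g=-(v+\gamma\xi')$, and therefore
\[
(1-\theta)\big(-v\xi'-gw\big)=v^2+(\gamma+\theta)\,v\xi'+\gamma\,\xi'^2 .
\]
This quadratic form is nonnegative because $(\gamma+\theta)^2=\gamma^2(1+\eta)^2=4\gamma$.

Third, let $\ell(t)=(\ee^t-1)/t=\int_0^1\ee^{st}\,ds$. The functions $s\mapsto\ee^{sv}$ and $s\mapsto\ee^{s\xi'}$ are monotone in opposite directions, so Chebyshev's integral inequality gives $\ell(v+\xi')\le\ell(v)\ell(\xi')$. Combining the three steps,
\[
g(\ee^w-1)=gw\,\ell(w)\le|v\xi'|\,\ell(v)\ell(\xi')=|\ee^v-1|\,|\ee^{\xi'}-1|\le|N|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main} for a separable buyer]
Apply \eqref{eq:step} with $g_j=\log\big(u_j'(x_j)/(\lambda p_j)\big)=\log\kappa_j-v_j$. Divide the term of good $j$ by $\eta$, and subtract $(p_j-p_j^*)(x_j-x_j^*)$.

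If $x_j^*>0$, then $g_j=-(v_j+\gamma_j\xi_j)$ and $b_j=b_j^*\ee^{v_j+\xi_j}$. The result is exactly $b_j^*F(\gamma_j)$, evaluated at $(v,\xi)=(v_j,\xi_j)$. By Lemma~\ref{lem:scalar} and Assumption~\ref{as:step}, it is at least $c\,b_j^*\big[d(v_j)+\min\{\gamma_j,1\}d(\xi_j)\big]$.

If $j\in J$ and $x_j^*=0$, then $b_j=p_j^*x_j\ee^{v_j}$, and the result is
\[
\frac{p_j^*x_j}{\eta}\Big[(1-\eta)\ee^{v_j}+\eta-\ee^{(1-\eta)v_j}\kappa_j^\eta\Big]\ \ge\ \frac{p_j^*x_j}{\eta}\,\ee^{(1-\eta)v_j}\big(1-\kappa_j^\eta\big),
\]
by convexity of the exponential. Goods outside $J$ have $x_j=x_j^*=0$. Summing over the goods proves the claim.
\end{proof}

For a substitutes buyer, the quantity $S$ below was shown to be nonnegative in~\cite{CCT25}. We give a short proof that also supplies the residual.

\begin{lemma}\label{lem:gs}
For a substitutes buyer, $S:=\sum_jb_j^*\log(q_j/p_j^*)+(\bbp^*)^\top\bbx-e$ is at least the residual \eqref{eq:E-gs}.
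\end{lemma}

\begin{proof}
For $t>0$, let $C_t=\{j:q_j\le tp_j^*\}$, $s_t=\sum_{j\in C_t}q_jx_j$ and $s_t^*=\sum_{j\in C_t}b_j^*$. Move the prices from $\bbq$ to $t\bbp^*$ in two stages. Lowering the prices outside $C_t$ cannot increase the spending on $C_t$, by GS. Raising the prices inside $C_t$ cannot decrease the spending outside $C_t$, again by GS, and so cannot increase the spending on $C_t$. Since $\bbx^{\mathcal D}(t\bbp^*,e)=\bbx^{\mathcal D}(\bbp^*,e/t)$, we get
\[
s_t\ge t\sum_{j\in C_t}p_j^*\,x_j^{\mathcal D}(\bbp^*,e/t)=e-t\sum_{j\notin C_t}p_j^*\,x_j^{\mathcal D}(\bbp^*,e/t).
\]
As the goods are normal, the following function is nonnegative:
\[
\psi(t)=\begin{cases}s_t-t\,s_t^*&\text{if }t<1,\\ s_t-e+t\,(e-s_t^*)&\text{if }t\ge1.\end{cases}
\]
We have $\int_0^\infty s_t\,t^{-2}dt=(\bbp^*)^\top\bbx$ and
\[
\int_1^\infty\frac{e-s_t^*}{t}\,dt-\int_0^1\frac{s_t^*}{t}\,dt=\sum_jb_j^*\log\frac{q_j}{p_j^*}.
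\]
Hence $S=\int_0^\infty\psi(t)\,t^{-2}dt$.

Now fix $j$, and let $\delta=\min\{1,|q_j/p_j^*-1|\}$. Between $1$ and $q_j/p_j^*$ there is an interval in $(0,2)$ of length $\delta/m$ on which $C_t$ is constant. There $\psi$ is affine and nonnegative, and its slope has absolute value at least $b_j^*$. This interval contributes at least $\frac14\cdot\frac12\,b_j^*(\delta/m)^2$ to the integral.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main} for a substitutes buyer]
Use the equality in \eqref{eq:step} with $g_j=\log(q_j/p_j)$. By Jensen's inequality, $Z\le(\sum_jx_jq_j/e)^\eta=1$. Thus the left side of Lemma~\ref{lem:main} is at least
\[
\sum_jb_j^*g_j=S+e-(\bbp^*)^\top\bbx-\sum_jb_j^*v_j=S+(\bbp-\bbp^*)^\top(\bbx-\bbx^*)+\sum_jb_j^*\,d(v_j),
\]
where we used $\bbp^\top\bbx=(\bbp^*)^\top\bbx^*=e$. Now apply Lemma~\ref{lem:gs}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bids}}\label{sec:bids}

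\begin{proof}
Pass to a subsequence along which $\bbx^t\to\hat\bbx$. Since $\bbp^t\to\bbp^*$, the allocation $\hat\bbx$ clears the market and $(\bbp^*)^\top\hat\bbx_i=e_i$. By \eqref{eq:descent}, $E_i^t\to0$. We show that each $\hat\bbx_i$ is optimal at $\bbp^*$.

\paragraph{Case 1: buyer $i$ is separable.} If $x^*_{ij}>0$, then $\hat x_{ij}>0$, because $\Phi^t$ is bounded. The first sum in \eqref{eq:E-sep} forces $\hat x_{ij}=x^*_{ij}$ or $\gamma^t_{ij}\to0$. In either case $\kappa^t_{ij}\to1$, so $u_{ij}'(\hat x_{ij})=\lambda_ip_j^*$. If $j\in J_i$ and $x^*_{ij}=0$, then $u'_{ij}(\hat x_{ij})\le u'_{ij}(0)\le\lambda_ip_j^*$, and the second sum forces equality when $\hat x_{ij}>0$. So $\hat\bbx_i$ satisfies \eqref{eq:kkt}.

\paragraph{Case 2: buyer $i$ is a substitutes buyer.} By \eqref{eq:E-gs}, $q^t_{ij}\to p_j^*$ whenever $x^*_{ij}>0$. Hence $\tau^t=e_i/(\bbq_i^t)^\top\bbx_i^*$ tends to $1$. The bundle $\tau^t\bbx_i^*$ is affordable at $\bbq_i^t$, where $\bbx_i^t$ is optimal, so $u_i(\bbx_i^t)\ge u_i(\tau^t\bbx_i^*)$. In the limit, $u_i(\hat\bbx_i)\ge u_i(\bbx_i^*)$.

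\vspace{0.1in}
Thus $(\hat\bbx,\bbp^*)$ is an equilibrium. The potential defined from this equilibrium is nonincreasing by Theorem~\ref{thm:prices}, and tends to $0$ along the subsequence. So it tends to $0$, and the whole sequence converges.
\end{proof}

\section{Setting of Exchange markets}\label{sec:exchange}

Agent $i$ now owns an amount $\omega_{ij}\ge0$ of good $j$. Every agent owns something, and $\sum_i\omega_{ij}=1$. Her income at prices $\bbp$ is $I_i=\sum_jp_j\omega_{ij}$. In this section all agents are separable.

\paragraph{Exchange market equilibrium} A pair $(\bbx^*,\bbp^*)$ is an \emph{equilibrium} if it is a Fisher market equilibrium for the budgets $e_i^*=\sum_jp_j^*\omega_{ij}$. Its \emph{trade graph} has an arc $i\to i'$ whenever $x^*_{ij}>0$ and $\omega_{i'j}>0$ for some good $j$.

\subsection{Lazy Proportional Response Dynamics}

As in~\cite{BDR21,CCT25}, agent $i$ keeps a bank balance, spends a fraction $\alpha_i\in(0,1)$ of it in each round, and deposits her income. Let $e_i^t$ be her spending, so that her balance is $e_i^t/\alpha_i$. Let $\beta^t_{ij}$ be the share of her spending that goes to good $j$, so that $b_{ij}^t=e_i^t\beta_{ij}^t$. Prices and allocations are formed as before. The updates are
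\begin{equation}\label{eq:lazy}
e_i^{t+1}=(1-\alpha_i)e_i^t+\alpha_iI_i^t,\qquad
\beta_{ij}^{t+1}\ \propto\ \beta_{ij}^t\Big(\frac{u'_{ij}(x^t_{ij})}{p_j^t}\Big)^{\eta_i^t},\qquad \eta_i^t=\tfrac12\sqrt{e_i^t},
\end{equation}
with the shares normalized to sum to $1$. The new ingredient is that an agent's step size is proportional to the square root of her spending.

Initially $e_i^0>0$, and $\bbeta_i^0$ is positive exactly on $J_i$. Money is conserved, and we normalize its total to $\sum_ie_i^t/\alpha_i=1$. In particular $e_i^t\le1$ and $I_i^t\le1$. We scale every equilibrium so that $\sum_ie_i^*/\alpha_i=1$, and write $\beta^*_{ij}=b_{ij}^*/e_i^*$.

\subsection{Convergence Result}

\begin{theorem}\label{thm:exchange}
Let all agents be separable with risk aversion in $[0,R]$. Suppose that either $R<2$, or $R=2$ and $u'_{ij}(0)=\infty$ for all $i$ and $j\in J_i$. If some equilibrium has a strongly connected trade graph, then the prices, bids and allocations of \eqref{eq:lazy} converge to those of an equilibrium.
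\end{theorem}

The connectivity hypothesis holds at every equilibrium if all endowments are positive. When $u_{ij}'(0)=\infty$ throughout, each agent buys every good she wants, and the hypothesis is the usual strong connectivity of the graph recording who wants whose goods. The theorem thus covers strongly connected CES markets with exponents $-1\le\rho_i<1$, where an equilibrium is known to exist~\cite{CMPV05}.

\begin{proof}
For any equilibrium, define
\[
\Psi^t=\sum_i\sqrt{e_i^*}\ \KL(\bbeta_i^*\|\bbeta_i^t)+\sum_i\frac1{\alpha_i}\Big(\sqrt{e_i^t}-\sqrt{e_i^*}\Big)^2 .
\]
We bound the change in each of the two sums, and then study the limit points.

\paragraph{The shares.} Fix an agent and drop the index $i$. Let $\theta=2\eta=\sqrt e\le1$, define $\kappa_j$ and $\gamma_j$ as in Section~\ref{sec:rates}, and put
\[
s_j=\sqrt{\frac{p_j/e}{p_j^*/e^*}},\qquad g_j=\log\frac{\kappa_j}{s_j^2}.
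\]
Then $\beta_j^+\propto\beta_j\ee^{\eta g_j}$, so \eqref{eq:step} applies to the shares, with budget $1$.

Suppose that $x_j^*>0$. Put $z_j=s_jx_j/x_j^*$ and $\tau_j=\gamma_j/2\in[0,1]$. Then $\beta_j=\beta_j^*s_jz_j$ and
\begin{equation}\label{eq:g}
-g_j/2=(1-\tau_j)\log s_j+\tau_j\log z_j .
\end{equation}
The term of good $j$ in \eqref{eq:step} is $\beta_j^*\big[d(\log s_jz_j)-d(\log s_jz_j+\eta g_j)\big]$. By \eqref{eq:g},
\[
\log s_jz_j+\eta g_j=(1-\theta)\log s_jz_j+\theta\tau_j\log s_j+\theta(1-\tau_j)\log z_j .
\]
By convexity of $d$ and \eqref{eq:d}, the term is therefore at least
\[
\theta\beta_j^*(s_j-1)(z_j-1)+\theta\beta_j^*H_j,\qquad\text{where }H_j=(1-\tau_j)\,d(\log s_j)+\tau_j\,d(\log z_j).
\]

Suppose that $j\in J$ and $x_j^*=0$. Put $y_j=p_j^*x_j/e^*$, so that $\beta_j=y_js_j^2$. Since $s_j^{1-\theta}\le(1-\theta)s_j+\theta$, the term of good $j$ is
\[
y_j\big(s_j^2-s_j^{2-\theta}\kappa_j^\eta\big)\ \ge\ \theta\,y_js_j(s_j-1)+y_js_j^{2-\theta}\big(1-\kappa_j^\eta\big).
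\]

In both cases, the first summand of the bound equals
\[
\theta\Big[\beta_j+\beta_j^*-\frac{\sqrt{p_jp_j^*}\,(x_j+x_j^*)}{\sqrt{ee^*}}\Big].
\]
Sum over the goods and multiply by $\sqrt{e^*}$. Because $\theta=\sqrt e$, we obtain
\begin{equation}\label{eq:shares}
\sqrt{e^*}\Big[\KL(\bbeta^*\|\bbeta)-\KL(\bbeta^*\|\bbeta^+)\Big]\ge2\sqrt{ee^*}-\sum_j\sqrt{p_jp_j^*}\,(x_j+x_j^*)+W,
\end{equation}
where
\[
W=\sqrt{ee^*}\sum_{j:\,x_j^*>0}\beta_j^*H_j+\sqrt{e^*}\sum_{j\in J:\,x_j^*=0}y_js_j^{2-\theta}\big(1-\kappa_j^\eta\big)\ \ge\ 0 .
\]

\paragraph{The budgets.} For each agent,
\[
e^+-\big((1-\alpha)\sqrt e+\alpha\sqrt I\big)^2=\alpha(1-\alpha)\big(\sqrt e-\sqrt I\big)^2 .
\]
Since $e,e^+,I\le1$, this gives $\sqrt{e^+}-\sqrt e\ge\alpha(\sqrt I-\sqrt e)+\frac12\alpha(1-\alpha)(\sqrt e-\sqrt I)^2$. By the Cauchy-Schwarz inequality,
\[
Q_i:=\sqrt{I_ie_i^*}-\sum_j\omega_{ij}\sqrt{p_jp_j^*}\ \ge\ 0 .
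\]
As $\sum_ie_i/\alpha_i$ is constant, the second sum in $\Psi$ falls by $2\sum_i\sqrt{e_i^*}\big(\sqrt{e_i^+}-\sqrt{e_i}\big)/\alpha_i$, which is at least
\[
2\sum_j\sqrt{p_jp_j^*}-2\sum_i\sqrt{e_ie_i^*}+\sum_i\Big[2Q_i+(1-\alpha_i)\sqrt{e_i^*}\big(\sqrt{e_i}-\sqrt{I_i}\big)^2\Big].
\]
Add \eqref{eq:shares} for all agents and use $\sum_i(x_{ij}+x^*_{ij})=2$. The first two sums cancel, leaving
\begin{equation}\label{eq:psi}
\Psi^t-\Psi^{t+1}\ge\sum_i\Big[W_i^t+2Q_i^t+(1-\alpha_i)\sqrt{e_i^*}\Big(\sqrt{e_i^t}-\sqrt{I_i^t}\Big)^2\Big].
\end{equation}
This holds for every equilibrium. The right side is summable over $t$, so each of its terms tends to $0$.

\paragraph{The limit points.} Now take the equilibrium with a strongly connected trade graph. Since $\Psi^t$ is bounded, there is a $\delta>0$ such that $\beta^t_{ij}\ge\delta$ for all $t$ whenever $x^*_{ij}>0$. Along an arc $i\to i'$ through good $j$ we have $e_{i'}^{t+1}\ge\alpha_{i'}\omega_{i'j}\delta\,e_i^t$. Also $e_i^{t+1}\ge(1-\alpha_i)e_i^t$, and in every round some agent has $e_i^t\ge\alpha_i/n$. By connectivity, all $e_i^t$ are bounded away from $0$. The same then holds for all $p_j^t$, and for $x_{ij}^t$ whenever $x^*_{ij}>0$.

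Pass to a convergent subsequence, mark its limits with hats, and let $\iota_i=\hat e_i/e_i^*$. By \eqref{eq:psi}, $\hat e_i=\hat I_i$. If $x^*_{ij}>0$, then $H_{ij}\to0$. By \eqref{eq:g} and convexity, $d(-g_{ij}/2)\le H_{ij}$, so $g_{ij}\to0$. That is,
\begin{equation}\label{eq:limit}
u'_{ij}(\hat x_{ij})=(\lambda_i/\iota_i)\,\hat p_j\qquad\text{whenever }x^*_{ij}>0 .
\end{equation}
If $u'_{ij}(0)=\infty$ throughout, then \eqref{eq:limit} covers all of $J_i$, and $(\hat\bbx,\hat\bbp)$ is an equilibrium.

Otherwise $R<2$, and $H_{ij}\ge(1-R/2)\,d(\log s_{ij})$. Hence $\hat p_j/p_j^*=\iota_i$ whenever $x^*_{ij}>0$. Since $Q_{i'}\to0$, the equality case of Cauchy-Schwarz gives $\hat p_j/p_j^*=\hat I_{i'}/e_{i'}^*=\iota_{i'}$ whenever $\omega_{i'j}>0$. By connectivity all $\iota_i$ are equal, and by our normalization they equal $1$. Thus $\hat\bbp=\bbp^*$. For $j\in J_i$ with $x_{ij}^*=0$ we have $u'_{ij}(\hat x_{ij})\le\lambda_ip_j^*$, and $W_i\to0$ forces equality when $\hat x_{ij}>0$. Together with \eqref{eq:limit}, this shows that $(\hat\bbx,\hat\bbp)$ is again an equilibrium.

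Finally, define $\Psi$ from this limit equilibrium. It is nonincreasing by \eqref{eq:psi}, and tends to $0$ along the subsequence. So the whole sequence converges.
\end{proof}

\section{Instability Above the Thresholds}\label{sec:unstable}

Our examples are rings of $k$ agents and $k$ goods, indexed modulo an odd number $k\ge3$. Fix $R>2$ and $0<a<1$, and let $\sigma=1/R$. Each agent wants two goods, which we call her \emph{linear} good and her \emph{curved} good. If she gets amounts $x$ and $x'$ of them, her utility is
\[
x+\frac{a^R}{1-R}\,(x')^{1-R}.
\]
She is separable with risk aversion in $[0,R]$. With $e$ to spend, at prices $p$ and $p'$ for the two goods, her optimal spending on the curved good is
\begin{equation}\label{eq:demand}
y^{\mathcal D}=\min\big\{e,\ a\,p^{\sigma}(p')^{1-\sigma}\big\}.
\end{equation}
Her bids are determined by $e$ and by the share $\beta\in(0,1)$ that goes to the curved good. In both examples the equilibrium has $p=p'=e$ and $\beta=a$.

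\begin{definition}[Bidding rule]
A \emph{bidding rule} is a continuously differentiable function $\beta^+=f(\beta,e,p,p')$, used by every agent of the ring, that leaves $\beta$ unchanged whenever it equals the optimal share $\beta^{\mathcal D}=y^{\mathcal D}/e$. It is \emph{responsive} if $h:=1-\partial f/\partial\beta$ is nonzero at the equilibrium.
\end{definition}

Differentiating the identity $f(\beta^{\mathcal D},e,p,p')=\beta^{\mathcal D}$ shows that the linearization of any rule at the equilibrium is
\begin{equation}\label{eq:linearized}
\delta\beta^+=\delta\beta+h\,(\delta\beta^{\mathcal D}-\delta\beta).
\end{equation}
So the only rules that fail to be responsive are those that ignore errors to first order. Damped PR has $h=\eta R(1-a)$. The best-response bidding used for complements in~\cite{CCT18,TZ25} has $h=1$, and its damped versions have $0<h<1$. We call an equilibrium \emph{unstable} if the linearized dynamics has an eigenvalue of modulus greater than $1$.

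\begin{theorem}\label{thm:unstable}
\begin{enumerate}[(a)]
\item For every $R>4$, there is a Fisher ring whose unique equilibrium is unstable under every responsive rule. Under \eqref{eq:intro}, with any common $\eta\in(0,1]$, the initial bids from which the bids converge to the equilibrium form a set of measure zero.
\item For every $R>2$, there is an exchange ring whose equilibrium is unique up to scale, has a strongly connected trade graph, and is unstable under every responsive rule and every common $\alpha\in(0,1)$. Under \eqref{eq:lazy}, the initial states from which the dynamics converges to the equilibrium form a set of measure zero.
\end{enumerate}
\end{theorem}

The statements about measure use a standard argument; see, for example,~\cite{LSJR16}. Let $T$ be an analytic self-map of a connected open set, and suppose that its Jacobian at a fixed point is invertible and has an eigenvalue of modulus greater than $1$. By the center-stable manifold theorem~\cite[Theorem III.7]{Shub87}, an orbit that converges to the fixed point eventually lies in a fixed submanifold of lower dimension. The Jacobian determinant of $T$ is analytic and not identically zero, so preimages of null sets are null. Hence the points with such orbits form a null set. Both PR maps are analytic in the rings, so we only need to check in addition that no eigenvalue is zero.

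\begin{proof}[Proof of Theorem~\ref{thm:unstable}(a)]
Every budget is $1$. Buyer $j$ has curved good $j$ and linear good $j+1$. If she spends $y_j$ on her curved good, then $p_j=y_j+1-y_{j-1}$. The prices $p_j=1$ with $y_j=a$ form an equilibrium.

To see that it is the only one, consider any equilibrium and use \eqref{eq:demand}.
\begin{itemize}
\item If $p_{j-1},p_j\ge1$, then $y_{j-1}\ge a$, so $y_j\ge p_j-(1-a)\ge ap_j$. Since $y_j\le ap_j(p_{j+1}/p_j)^\sigma$, we get $p_{j+1}\ge p_j$.
\item If $p_{j-1},p_j\le1$, then $y_{j-1}\le a$, so $y_j\le p_j-(1-a)\le ap_j<1$. Then $y_j=ap_j(p_{j+1}/p_j)^\sigma$, and we get $p_{j+1}\le p_j$.
\end{itemize}
As $k$ is odd, one of the two cases applies for some $j$. By induction the prices are monotone all the way around the ring, and hence constant. They sum to $k$, so they equal $1$.

For a $k$-th root of unity $\zeta=\ee^{\mathrm i\varphi}$, consider the perturbation $\delta y_j=\zeta^j$. It gives $\delta p_j=(1-\zeta^{-1})\zeta^j$ and $\delta y_j^{\mathcal D}=a(1-\sigma+\sigma\zeta)\,\delta p_j$. By \eqref{eq:linearized}, the eigenvalues are $1-hM(\zeta)$, where
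\[
M(\zeta)=1-a(1-\sigma+\sigma\zeta)(1-\zeta^{-1})=1-a(1-2\sigma)(1-\cos\varphi)-\mathrm i\,a\sin\varphi .
\]
If $h<0$, then $\zeta=1$ gives the eigenvalue $1-h>1$. If $h>0$, take $\varphi=\pi-\pi/k$. Since $\sigma<1/4$, we can choose $a>1-\sigma$ close enough to $1$, and $k$ large enough, that $a(1-2\sigma)(1+\cos(\pi/k))>1$. Then $\Re M(\zeta)<0$, and the eigenvalue has real part greater than $1$.

For PR we have $0<h=\eta R(1-a)<1$. The eigenvalue for $\zeta=1$ is $1-h\neq0$, and the others are not real because $k$ is odd.
\end{proof}

The eigenvalues of continuous-time t\^atonnement in this market are $-M(\zeta)$, so it is unstable too. In view of~\cite{MP78}, PR and t\^atonnement therefore have the same threshold in separable Fisher markets.

\begin{proof}[Proof of Theorem~\ref{thm:unstable}(b)]
Agent $j$ owns good $j$, which is her linear good, and her curved good is $j+1$. Thus $p_j=e_j-y_j+y_{j-1}$. Equal prices with $y_j=ap_j$ form an equilibrium, and its trade graph contains the ring.

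At any equilibrium $e_j=p_j$, so all the $y_j$ are equal. Scale the prices so that $y_j=a$. By \eqref{eq:demand}, either $p_j^\sigma p_{j+1}^{1-\sigma}=1$, or $p_j=a<1$ and $p_j^\sigma p_{j+1}^{1-\sigma}\ge1$. In both cases, the sign of $\log p_{j+1}$ is the negative of the sign of $\log p_j$. As $k$ is odd, all prices equal $1$.

Since $\sigma<1/2$, we can choose an odd $k\ge R^2$ with $(1-\sigma)\cos(\pi/k)>\sigma$. Let $a<\min\{1/16,(1-2\sigma)/4\}$. Consider the perturbation $\delta\log e_j=\nu\zeta^j$ and $\delta\log y_j=\mu\zeta^j$, and put
\[
A=a(\zeta^{-1}-1),\qquad P=\sigma+(1-\sigma)\zeta .
\]
Then $\delta\log p_j=(\nu+A\mu)\zeta^j$ and $\delta\log y_j^{\mathcal D}=P\,\delta\log p_j$. The budget update and \eqref{eq:linearized} give
\[
\nu^+-\nu=\alpha A\mu,\qquad \mu^+-\mu=\alpha A\mu+h\big(P(\nu+A\mu)-\mu\big).
\]
For $\zeta=1$, conservation of money forces $\nu=0$, and the eigenvalue is $1-h$. This settles the case $h<0$. For $\zeta\ne1$, the eigenvalues are $1+s_1$ and $1+s_2$, where $s_1,s_2$ are the roots of
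\begin{equation}\label{eq:char}
s^2-\big(\alpha A+h(PA-1)\big)s-\alpha hPA=0 .
\end{equation}

Let $h>0$ and $\varphi=\pi-\pi/k$. Then $\Re P<0$, $\Re(PA)=a(1-2\sigma)(1-\cos\varphi)\ge a(1-2\sigma)$, and $|PA|\le2a$. So $\Re\big(1/(PA)\big)\ge(1-2\sigma)/(4a)>1$. Therefore
\[
\frac1{s_1}+\frac1{s_2}=-\frac1{hP}+\frac1\alpha\Big(\frac1{PA}-1\Big)
\]
has positive real part. Hence some root has positive real part, and its eigenvalue has modulus greater than $1$.

For \eqref{eq:lazy}, the equilibrium spending is $\alpha/k$, so $0<h=\frac12\sqrt{\alpha/k}\,R(1-a)\le\frac12$. For every $\zeta$, the two lower coefficients of \eqref{eq:char} have modulus at most $2a+\frac12(1+2a)\le\frac{11}{16}$ and $a\le\frac1{16}$, respectively. Every root thus has $|s|\le\frac{11}{16}+\frac14<1$, and no eigenvalue is zero.
\end{proof}

\section{Conclusion}

For separable utilities, the reach of proportional response is determined by relative risk aversion, and it extends well beyond gross substitutes. The threshold is $4$ in Fisher markets and $2$ in exchange markets. Below these values a damped form of the rule converges, and above them no responsive memoryless rule shared by the agents is stable in all markets.

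Several questions remain. Our step sizes vanish as the risk aversion tends to $4$, and we do not treat the value $4$ itself. The exchange theorem uses step sizes that depend on spending, and it does not include non-separable GS agents. Theorem~\ref{thm:unstable} says nothing about rules with memory. The broadest question is whether a single memoryless bidding rule converges in every Fisher market that obeys the law of demand, a class that includes all homogeneous utilities.

\end{document}
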